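\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\Remark}{\noindent\textbf{Remark.} }
\newcommand{\Example}{\noindent\textbf{Example.} }
\newcommand{\Done}{\hfill $\square$\vskip.2cm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\title{\bf All deformation flows of the noncommutative \\
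KP and Gelfand-Dickey hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen extended the potential Kadomtsev-Petviashvili (KP) hierarchy, taken with an iterated star product, by commuting flows in the deformation parameters. We prove that such commutativity is automatic and that their family is complete. An autonomous polynomial flow with an arbitrary finite Leibniz rule, if compatible with a single equation of the hierarchy, is compatible with all of them and is given by a quasi-symmetric function. The classification is also carried out for every Gelfand-Dickey reduction, where peak algebras appear, and for the KP equation alone, whose flows form the shuffle algebra on three letters. We then construct and classify the extensions of the hierarchy for every nilpotent star product, and determine all their formal solutions.
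\end{abstract}

\section{Introduction}
We study the potential Kadomtsev-Petviashvili (pKP) hierarchy in a noncommutative associative algebra whose product $\ast$ depends on parameters. With $x=t_1$, $y=t_2$, $t=t_3$, its first member is
\begin{equation}
 4\phi_{xt}-\phi_{xxxx}-3\phi_{yy}-6(\phi_x\ast\phi_x)_x+6[\phi_x,\phi_y]_\ast=0 \, . \label{pKP}
\end{equation}
If $\ast$ is a Moyal product, differentiation with respect to a deformation parameter obeys
\begin{equation}
 (g\ast g')_{\theta_{mn}}=g_{\theta_{mn}}\ast g'+g\ast g'_{\theta_{mn}}
 +\tfrac12(g_{t_m}\ast g'_{t_n}-g_{t_n}\ast g'_{t_m}) \, , \label{Moyal}
\end{equation}
and there are evolution equations in the $\theta_{mn}$ which preserve the hierarchy \cite{DMH04a,DMH04b}. Dimakis and M\"uller-Hoissen \cite{DMH05,DMH07} went on to a product with one variable $t_\alpha$ for each finite sequence $\alpha$ of positive integers, such that\footnote{The sum is over all ways to cut $\alpha$ into two possibly empty pieces, and $g_{t_\emptyset}$ means $g$.}
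\begin{equation}
 (g\ast g')_{t_\alpha}=\sum_{\alpha=\beta\gamma}g_{t_\beta}\ast g'_{t_\gamma} \, . \label{iterated}
\end{equation}
The main result of \cite{DMH07} (proposition~7 there) says that certain flows in these variables commute. The commutativity is conditional, in that lower equations of the system are needed to verify it.
\vskip.1cm

That result concerns one family of products and one choice of flows. Here both restrictions are removed. Consider any autonomous polynomial evolution equations for $\phi$, where the derivatives with respect to the new variables act on products by any finite Leibniz rule. Suppose only that, on solutions of the hierarchy, they preserve one of its equations, for instance (\ref{pKP}). Theorem~\ref{thm:main} shows that they then preserve the whole hierarchy, commute with each other, and are linear combinations of the flows of \cite{DMH07}. It also determines the flows of each Gelfand-Dickey reduction.
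\vskip.1cm

For example, the noncommutative KdV equation $u_t=-u_{xxx}+3(u\ast u)_x$ has the deformation flow
\begin{equation}
 u_\theta=-\tfrac12[u,u_{xx}]_\ast \label{KdVflow}
\end{equation}
\cite{DMH00}. It turns out that the number of independent deformation flows of degree $d$ of the potential KdV equation is the $d$th Fibonacci number. Another example is (\ref{pKP}) regarded as an equation in only three variables. Theorem~\ref{thm:local} gives all its deformation flows. One of them is
\begin{equation}
 \phi_{\theta_{13}}=-\tfrac14\phi_{xxy}-\tfrac34(\phi_x\ast\phi_y+\phi_y\ast\phi_x)-\tfrac14[\phi_x,\phi_{xx}]_\ast \, , \label{theta13}
\end{equation}
and there is such a local flow for every $t_\alpha$ with all $\alpha_i\le3$.
\vskip.1cm

The relation between the KP hierarchy and quasi-symmetric functions is due to Dimakis and M\"uller-Hoissen \cite{DMH06,DMH10}, and a closely related algebra was recently used by Blower and Malham \cite{BM25} to solve the hierarchy. These works construct flows, identities and solutions. Ordinary symmetries of noncommutative equations have been analysed by the symbolic method \cite{GD75,OW00,Wang06}. From it we take the principle that a symmetry is determined by its linear part, and we combine this with the trace method for solitons \cite{OW83,Pan01,DMH05}. For general Leibniz rules the linear part obeys a nonabelian cocycle equation, whose solution gives the classification.
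\vskip.1cm

Section~\ref{sec:WNA} recalls the nonassociative framework and proves a first version of the result within it. Section~\ref{sec:flows} defines deformation flows of the partial differential equations, and section~\ref{sec:symbols} introduces their symbols. The classification follows in section~\ref{sec:main}, and section~\ref{sec:local} treats the single KP equation. Section~\ref{sec:star} passes to general nilpotent star products and to solutions. Section~\ref{sec:concl} has some concluding remarks. We work over $\C$.

\section{From one differential equation to the extended hierarchy}
\label{sec:WNA}
An algebra is \emph{weakly nonassociative} (WNA) if $(a\circ(b\circ c))\circ d=a\circ((b\circ c)\circ d)$ holds identically. Given an element $f$, put $\circ_1=\circ$ and $a\circ_{n+1}b=a\circ(f\circ_nb)-(a\circ f)\circ_nb$. A \emph{composition} is a possibly empty sequence $\alpha=(\alpha_1,\ldots,\alpha_k)$ of positive integers, with length $k$ and degree $|\alpha|=\sum\alpha_i$. With $e_\emptyset=f$ and $e_{\alpha(n)}=e_\alpha\circ_nf$, the extended hierarchy of \cite{DMH07} is
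\begin{equation}
 f_{t_\alpha}=e_\alpha \, . \label{ext}
\end{equation}

Let $\cQ$ be the Hopf algebra of quasi-symmetric functions, with basis and coproduct
\[
 M_\alpha=\sum_{i_1<\cdots<i_k}\xi_{i_1}^{\alpha_1}\cdots\xi_{i_k}^{\alpha_k}\, ,\qquad
 \Delta(M_\alpha)=\sum_{\alpha=\beta\gamma}M_\beta\otimes M_\gamma \, .
\]
We write $\Delta(q)=\sum q_{(1)}\otimes q_{(2)}$, and $\cQ'$ for the span of the $M_\alpha$ with $\alpha\neq\emptyset$. The subalgebra $\Lambda$ of symmetric functions is generated by the power sums $p_n=M_{(n)}$, and also by the complete functions $h_n$. Besides the ordinary product, $\cQ$ carries the product
\begin{equation}
 M_\alpha\circ1=M_{\alpha(1)}\, ,\qquad
 M_\alpha\circ M_{(m)\beta}=M_{\alpha(1,m)\beta}+M_{\alpha(m+1)\beta} \, . \label{circ}
\end{equation}
Put $f=1$, $L_fa=f\circ a$, $R_fa=a\circ f$, and
\[
 v^n_{ij}=L_f^iR_f^jp_n\, ,\qquad v_{ij}=v^1_{ij}\qquad (i,j\ge0)\, .
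\]
We use the following results from \cite[sections 4, 5, 7]{DMH10} and \cite[section 2.1]{DMH06}.
\begin{itemize}
\item[(Q1)] $(\cQ',\circ)$ is the free associative algebra on the $v_{ij}$, and $(\cQ,\circ)$ is the free WNA algebra on $f$. Moreover $e_\alpha=M_\alpha$ and $v_{i0}=h_{i+1}$.
\item[(Q2)] $q\,(a\circ b)=\sum(q_{(1)}a)\circ(q_{(2)}b)$ and $p_1q=\sum q_{(1)}\circ q_{(2)}$. In particular, multiplication by $p_n$ is the derivation of $\circ$ with $f\mapsto f\circ_nf$.
\item[(Q3)] For $m,n\geq1$, the function $s_{mn}=h_mh_{n+1}-h_{m+1}h_n$ satisfies
\[
 s_{mn}=\sum_{k=1}^mh_k\circ(h_{m-k}h_n)-\sum_{k=1}^nh_k\circ(h_{n-k}h_m)\, .
\]
\end{itemize}

We also need the matrix realization from \cite[sections 2, 3, 6]{DMH07}. For constant matrices $L,Q,R$, the matrices with product $A\circ A'=A\ast QA'$, augmented by $\nu$ with $\nu\circ\nu=0$, $\nu\circ A=LA$, $A\circ\nu=-AR$, form a WNA algebra. For $f=\nu-W$, the equations $f_{t_n}=f\circ_nf$ read
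\begin{equation}
 W_{t_n}=L^nW-WR^n-W\ast Q_nW\, ,\qquad Q_n=\sum_{j=0}^{n-1}R^jQL^{n-1-j}\, . \label{Riccati}
\end{equation}
All of (\ref{ext}) holds for $W=Y\ast X^{\ast-1}$ if
\begin{equation}
 Z_{t_n}=H^nZ\, ,\quad Z_{t_\alpha}=0\ \ (\alpha\mbox{ of length}>1)\, ,\qquad
 Z=\begin{pmatrix}X\\Y\end{pmatrix},\quad H=\begin{pmatrix}R&Q\\0&L\end{pmatrix}. \label{linear}
\end{equation}

A finite Leibniz rule is described by a coalgebra $C$, whose elements label the derivatives \cite{Swe69}. For (\ref{Moyal}), $C$ is spanned by $1,\pa_{t_m},\pa_{t_n},\pa_{\theta_{mn}}$, and for (\ref{iterated}) it is $\cQ$. The dual space $C^*$ is an associative algebra whose unit is the counit $\varepsilon$. Our first result says that the single equation $f_{t_1}=f\circ f$ already determines (\ref{ext}).

\begin{proposition}\label{prop:WNA}
Let $T_c$, $c\in C$, be operators on $\cQ$, linear in $c$, with $T_cf-\varepsilon(c)f\in\cQ'$ and
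$T_c(a\circ b)=\sum T_{c_{(1)}}a\circ T_{c_{(2)}}b$. If they commute with the derivation $f\mapsto f\circ f$, then $T_c$ is ordinary multiplication by $T_cf$. In particular, all $T_c$ commute.
\end{proposition}
\Proof Write $T_cf=\sum b_\alpha(c)M_\alpha$ with $b_\alpha\in C^*$ and $b_\emptyset=\varepsilon$. By (Q2), the condition $p_1T_cf=T_c(f\circ f)$ becomes
\[
 \sum_{\alpha,\beta}(b_{\alpha\beta}-b_\alpha b_\beta)\,M_\alpha\circ M_\beta=0\, .
\]
Suppose that $d_\gamma=b_\gamma-b_{(\gamma_1)}\cdots b_{(\gamma_k)}$ is nonzero for some $\gamma$, necessarily of length $k\ge2$. Let $n$ be the least degree of such a $\gamma$. In degree $n+1$ we obtain
\[
 \sum_{|\gamma|=n}d_\gamma\sum_{\gamma=\alpha\beta,\ \alpha,\beta\ne\emptyset}M_\alpha\circ M_\beta=0\, .
\]
Order compositions by length and then lexicographically. By (\ref{circ}), the largest one in the inner sum is $(\gamma_1,\ldots,\gamma_{k-1},1,\gamma_k)$, and its coefficient is positive. It increases strictly with $\gamma$, so the largest $\gamma$ with $d_\gamma\ne0$ contributes a term that cannot cancel. Hence $b_{\alpha\beta}=b_\alpha b_\beta$ throughout, which means that $c\mapsto T_cf$ preserves coproducts. By (Q2), multiplication by $T_cf$ then obeys the same Leibniz rule as $T_c$, and both agree on the generator $f$.
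\Done

\section{Deformation flows of the pKP hierarchy}
\label{sec:flows}
Let $\cF$ be the free associative algebra, without unit, generated by $\phi$ and its derivatives with respect to $t_1,t_2,\ldots$. Let $\cF'$ be the subalgebra generated by the derivatives of positive order. For $s\in\Lambda$, let $s(\pa)$ be the operator obtained by $p_n\mapsto\pa_{t_n}$. We put $\br{s}=s(\pa)\phi$ and give it the \emph{weight} $\deg s+1$. The pKP hierarchy consists of the equations $\cE_{mn}=0$, $1\le m<n$, where \cite{DMH10}
\begin{equation}
 \cE_{mn}=\br{s_{mn}}+\sum_{k=1}^m\br{h_k}\br{h_{m-k}h_n}-\sum_{k=1}^n\br{h_k}\br{h_{n-k}h_m}\, . \label{E}
\end{equation}
The left hand side of (\ref{pKP}) is $12\,\cE_{12}$.

Let $\cI_\infty$ be the differential ideal generated by the $\cE_{mn}$. For an integer $N\ge2$, let $\cI_N$ be the smallest differential ideal which contains $\cI_\infty$ and $\phi_{t_N}$, and which contains $K$ whenever it contains $K_x$. This is the $N$th Gelfand-Dickey reduction, with integration constants set to zero. We put $\cK_N=\cF/\cI_N$ for $2\le N\le\infty$.

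\begin{definition}
A \emph{deformation system} with Leibniz rule $C$ is a linear map $c\mapsto K_c$ from a coalgebra $C$ to $\cK_N$. It defines maps $T_c:\cF\to\cK_N$ by
\[
 T_c\br{s}=s(\pa)K_c\, ,\qquad T_c(KK')=\sum T_{c_{(1)}}(K)\,T_{c_{(2)}}(K')\, .
\]
The system is \emph{compatible} with an equation $\cE=0$ if $T_c\cE=0$ for all $c$.
\end{definition}

Thus one differentiates $\cE$ by the given rule, inserts the evolution equations $\phi_c=K_c$, and requires the result to vanish by virtue of the hierarchy.\footnote{Constant terms in the $K_c$ would drop out, since $\cE_{mn}$ contains no undifferentiated $\phi$.} The common kernel of the $T_c$ is a differential ideal. For finite $N$ it contains $\phi_{t_N}$ and is closed under $x$-integration, because $\pa_{t_N}$ vanishes and $\pa_x$ is injective on $\cK_N$. If the system is compatible with all $\cE_{mn}$, the $T_c$ therefore act on $\cK_N$. We then call them \emph{deformation flows}.
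\vskip.1cm

Define a linear map $\sigma:\cQ\to\C[\la,\mu]$ by $\sigma(1)=1$ and
\begin{equation}
 \sigma(M_\alpha)=(\la^{\alpha_1}-\mu^{\alpha_1})(-\mu^{\alpha_2})\cdots(-\mu^{\alpha_k})\, . \label{sigma}
\end{equation}
This is the convolution of evaluation at $(\la,0,\ldots)$ with the convolution inverse of evaluation at $(\mu,0,\ldots)$. It is therefore multiplicative for the ordinary product. From (\ref{circ}) we get
\begin{equation}
 \sigma(L_fa)=\la\,\sigma(a)\, ,\qquad\sigma(R_fa)=-\mu\,\sigma(a)\, ,\qquad\sigma(a\circ b)=0\qquad(a,b\in\cQ')\, . \label{sigmaLR}
\end{equation}
Applying the derivation $a\mapsto p_ma$ to the definition of $v^n_{ij}$ gives
\begin{equation}
 p_mv^n_{ij}=L_f^iR_f^j(p_mp_n)+\sum_{k+l=i-1}v^m_{k0}\circ v^n_{lj}+\sum_{k+l=j-1}v^n_{ik}\circ v^m_{0l}\, . \label{pv}
\end{equation}
Since $p_1^2=(L_f+R_f)p_1$, the case $m=n=1$ is the recursion
\begin{equation}
 v_{i,j+1}=p_1v_{ij}-v_{i+1,j}-\sum_{k+l=i-1}v_{k0}\circ v_{lj}-\sum_{k+l=j-1}v_{ik}\circ v_{0l}\, . \label{rec}
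\end{equation}

\begin{lemma}\label{lem:bracket}
(i) The kernel of $\sigma$ on $\Lambda$ is the ideal generated by the $s_{mn}$.\\
(ii) $s\mapsto\br{s}$ extends to a linear map $\cQ\to\cK_\infty$ with $\br{p_nq}=\br{q}_{t_n}$, and with $\br{a\circ b}=-\br{a}\br{b}$ for $a,b\in\cQ'$. It maps $\cQ'$ onto the image of $\cF'$.\footnote{Part (ii) is closely related to a conjecture in \cite[section 7]{DMH10}. Here it only serves as a tool.}
\end{lemma}
\Proof Let $J$ be the ideal generated by the $s_{mn}$. Modulo $J$ we have $h_kh_l\equiv h_{k-1}h_{l+1}$ for $k\ge2$, $l\ge1$. Hence $\Lambda/J$ is spanned by $1$ and the $h_1^ih_{j+1}$, $i,j\ge0$. Since $\sigma(h_{j+1})=(\la-\mu)\la^j$, the map $\sigma$ annihilates $J$ and sends this spanning set to linearly independent polynomials. This proves (i).

Let $\pi:\cF'\to(\cQ',\circ)$ be the homomorphism with $\br{s}\mapsto-s$. By (Q2) it turns $\pa_{t_n}$ into multiplication by $p_n$. By (Q3) it annihilates the differential ideal $\cI'$ of $\cF'$ generated by the $\cE_{mn}$. It is surjective by (\ref{rec}) and $v_{i0}=h_{i+1}$.

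For homogeneous $s\in J$, (\ref{E}) expresses $\br{s}$ modulo $\cI'$ by products of elements of lower weight. So $\cF'/\cI'$ is generated by the $\br{h_1^ih_{j+1}}$, of weight $i+j+2$. If we grade $\cQ'$ by degree plus one, its free generators $v_{ij}$ have the same weights. Comparing dimensions in each weight, $\pi$ induces an isomorphism $\cF'/\cI'\to\cQ'$. For $q\in\cQ'$ we let $\br{q}$ be the image of $-\pi^{-1}(q)$ in $\cK_\infty$.
\Done

We also write $\br{q}$ for the image in $\cK_N$. It is computed by expanding $q$ in products of the $v_{ij}$ and using (\ref{rec}). If $f=\nu-W$ solves (\ref{Riccati}), the homomorphism from the free WNA algebra turns multiplication by $p_n$ into $\pa_{t_n}$. So $W$ solves (\ref{E}), and $q\in\cQ'$ is mapped to $-\br{q}[W]$. Thus the equations (\ref{ext}) become $\phi_{t_\alpha}=\br{M_\alpha}$, and the commutativity theorem of \cite{DMH07} takes the following form.

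\begin{proposition}\label{prop:D}
The system $q\mapsto\br{q}$ with Leibniz rule $\cQ$ defines deformation flows $D_q$ on $\cK_N$. They satisfy $D_q\br{a}=\br{qa}$ and $D_qD_{q'}=D_{qq'}$.
\end{proposition}
\Proof By (Q2), $D_qK=-\br{q\,\pi(K)}$ for $K\in\cF'$. This gives $D_q\cE_{mn}=0$ and the first formula. The two sides of the second formula agree on the generators $\br{s}$ and obey the same Leibniz rule.
\Done

\section{Solitons and symbols}
\label{sec:symbols}
For $z_i=(\la_i,\mu_i)$ and $s\in\Lambda$, let $s(z_1,\ldots,z_k)$ be obtained by $p_n\mapsto\sum_i(\la_i^n-\mu_i^n)$. With $E_i=\exp\sum_nt_np_n(z_i)$, consider the strictly upper triangular matrix, with indices $0,\ldots,k$, given by
\begin{equation}
 \phi_{i-1,j}=\frac{E_i\cdots E_j}{\prod_{l=i}^{j-1}(\mu_l-\la_{l+1})}\qquad(1\le i\le j\le k)\, . \label{soliton}
\end{equation}
Take $Q=I$, $L=\mathrm{diag}(\la_1,\ldots,\la_k,0)$, $R=\mathrm{diag}(0,\mu_1,\ldots,\mu_k)$ and the undeformed product. Then (\ref{Riccati}) for this matrix reduces to the identity
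\[
 \sum_{l=i}^j(\la_l^n-\mu_l^n)=\la_i^n-\mu_j^n-\sum_{l=i}^{j-1}(\mu_l^n-\la_{l+1}^n)\, .
\]
So (\ref{soliton}) solves the pKP hierarchy.

For $K\in\cF$, write the $(0,k)$ entry of $K[\phi]$ as $\hat K(z_1,\ldots,z_k)E_1\cdots E_k$. These \emph{symbols} are rational functions, determined by
\begin{equation}
\begin{gathered}
 \hat\phi=\prod_{l=1}^{k-1}(\mu_l-\la_{l+1})^{-1}\, ,\qquad
 \widehat{K_{t_n}}=p_n(z_1,\ldots,z_k)\,\hat K\, ,\\
 \widehat{KK'}=\sum_{j=1}^{k-1}\hat K(z_1,\ldots,z_j)\,\hat K'(z_{j+1},\ldots,z_k)\, .
\end{gathered}\label{rules}
\end{equation}
If $K$ has weight $w$, its $k$th symbol is homogeneous of degree $w-k$. By (\ref{sigmaLR}), the first symbol of $\br{q}$ is $\sigma(q)$.

Let $\Gamma_\infty=\C^2$. For finite $N$, let $\Gamma_N$ be the union of the lines $\mu=\omega\la$ with $\omega^N=1$, $\omega\ne1$. The components of $\Gamma_N^k$ are linear spaces. Neither a denominator in (\ref{rules}) nor $p_1(z_1,\ldots,z_k)$ vanishes identically on any of them.

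\begin{lemma}\label{lem:sep}
$K\in\cI_N$ if and only if $\hat K$ vanishes on $\Gamma_N^k$ for all $k\ge1$. In particular, $\cK_N$ is graded by weight.
\end{lemma}
\Proof By (\ref{rules}), the $K$ with vanishing symbols form a graded differential ideal. It contains the $\cE_{mn}$. For finite $N$ it contains $\phi_{t_N}$ and is closed under $x$-integration. Hence it contains $\cI_N$.

For the converse we first show the following. \emph{If $s\in\Lambda$ is homogeneous and $\sigma(s)$ vanishes on $\Gamma_N$, then $\br{s}$ is the linear part of a homogeneous element of $\cI_N$.} For $N=\infty$ this follows from lemma~\ref{lem:bracket}(i).

Let $N$ be finite. We subtract (\ref{pv}) with $(m,n)=(N,1)$ from (\ref{pv}) with $(m,n)=(1,N)$. This expresses $\br{v^N_{ij}}_x-\br{v_{ij}}_{t_N}$ by products which contain a factor $\br{v^N_{kl}}$ with $k+l<i+j$. By induction, $\br{v^N_{ij}}=0$ in $\cK_N$. Now $s$ has no constant term, so $\sigma(s)$ vanishes for $\mu=\la$ as well, and is divisible by $\la^N-\mu^N$. By (\ref{sigmaLR}) it equals $\sigma(q)$ for a linear combination $q$ of the $v^N_{ij}$. A homogeneous representative of $\br{q}$ lies in $\cI_N$, and its linear part $\br{s_0}$ has $\sigma(s_0)=\sigma(s)$. Applying the case $N=\infty$ to $s-s_0$ proves the assertion.

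Let $K\neq0$ be homogeneous with vanishing symbols, and let $k$ be the least number of factors in its monomials. The part of $K$ with $k$ factors is a tensor in $\Lambda^{\otimes k}$, whose image under $\sigma^{\otimes k}$ is the $k$th symbol of $K$. This image vanishes on $\Gamma_N^k$, so the tensor is a sum of terms which each have a factor $s$ as above. Subtracting an element of $\cI_N$ of the same weight, we can therefore increase $k$. Since $k$ is bounded by the weight, we arrive at zero.
\Done

Call $\alpha$ \emph{$N$-regular} if none of its parts is divisible by $N$, with no condition for $N=\infty$. The corresponding $M_\alpha$ span a subcoalgebra $\cQ_N$ of $\cQ$.

\begin{lemma}\label{lem:indep}
The map $q\mapsto\br{q}$ from $\cQ_N$ to $\cK_N$ is injective.
\end{lemma}
\Proof Let $q=\sum q_\alpha M_\alpha\ne0$ with $\br{q}=0$, and let $k$ be the largest length occurring in $q$. Since $\hat\phi\neq0$, we have $k\ge1$. Choose $a\in\cQ'$ with $\br{a}=\phi_x^k$. Then $D_q(\phi_x^k)=\br{qa}=D_a\br{q}=0$. We compute the $k$th symbol of the left hand side by the Leibniz rule and divide by $\prod(\la_i-\mu_i)$. This gives
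\[
 \sum_{\beta^1,\ldots,\beta^k}q_{\beta^1\cdots\beta^k}\prod_{i=1}^k\sigma(M_{\beta^i})(z_i)=0\qquad\mbox{on }\Gamma_N^k\, .
\]
Put $\mu_i=\omega\la_i$, where $\omega$ is a primitive $N$th root of unity, or $\omega=0$ if $N=\infty$. Let $\alpha$ have length $k$. Only terms in which every $\beta^i$ has exactly one part contribute to the coefficient of $\la_1^{\alpha_1}\cdots\la_k^{\alpha_k}$, which is thus $q_\alpha\prod(1-\omega^{\alpha_i})$. So $q_\alpha=0$, contrary to the choice of $k$.
\Done

\Remark For finite $N$, the algebra $\cK_N$ is freely generated by $\phi$ and the $\pa_x^i\phi_{t_n}$ with $i\ge0$, $n<N$. Indeed, their first symbols form a basis of the restriction of $\sigma(\Lambda)$ to $\Gamma_N$. The reduction used in lemma~\ref{lem:sep} then shows that they generate, and a nonzero polynomial in them has a nonzero lowest symbol. In particular, $\cK_2$ is the usual algebra of differential polynomials in $x$ for the potential KdV equation $4\phi_t=\phi_{xxx}+6\phi_x^2$, and (\ref{pKP}) reduces to the $x$-derivative of this equation.
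\Done

\Remark Scalar solutions of the Moyal-deformed hierarchy satisfy no further relations, so nothing is lost by working in $\cK_\infty$. To see this, take the product with parameter $\theta_{12}=\theta$ and the formal series \cite{Pan01}
\[
 \phi=\sum_{l\geq1}\sum_{i_1,\ldots,i_l=1}^k\epsilon_{i_1}\cdots\epsilon_{i_l}\,\hat\phi(z_{i_1},\ldots,z_{i_l})\,E_{i_1}\ast\cdots\ast E_{i_l}\, .
\]
By (\ref{rules}), $K[\phi]$ is the same series with $\hat K$ in place of $\hat\phi$. For generic $z_i$, the $k!$ orderings of $E_1\ast\cdots\ast E_k$ depend on $\theta$ through distinct exponentials. If $K$ vanishes on all these solutions, then $\hat K=0$, and hence $K\in\cI_\infty$.
\Done

\section{The classification}
\label{sec:main}
\begin{theorem}\label{thm:main}
Let $2\le N\le\infty$. Let $c\mapsto K_c$ be a deformation system in $\cK_N$, with an arbitrary Leibniz rule $C$, which is compatible with one of the equations $\cE_{mn}=0$. Then there is a unique linear map $\rho:C\to\cQ_N$ with $K_c=\br{\rho(c)}$. It satisfies
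\[
 \Delta\rho=(\rho\otimes\rho)\Delta\, ,\qquad T_c=D_{\rho(c)}\, .
\]
Conversely, every map $\rho$ which preserves coproducts arises in this way. In particular, the system is compatible with the whole hierarchy, and any two deformation flows commute, also if they belong to different systems.
\end{theorem}
\Proof The converse follows from proposition~\ref{prop:D}, and uniqueness from lemma~\ref{lem:indep}. Put $B=C^*$. Since each weight space of $\cK_N$ is finite-dimensional, the system can be written as a formal sum $\Phi$ of homogeneous elements of $\cK_N\otimes B$, with $\Phi(c)=K_c$. The Leibniz rule says that $T_cK=K[\Phi](c)$. So the hypothesis reads
\begin{equation}
 \cE_{mn}[\Phi]=0\, . \label{EPhi}
\end{equation}
We choose a representative of $\Phi$ with coefficients in $\cF$. Its linear part is given by a $B$-valued series $G$ of symmetric functions. Its first symbol is $g=\sigma(G)\in B[[\la,\mu]]$, and $g(\la,\la)$ is the constant term $e$ of $G$. All identities below are read degree by degree.
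\vskip.1cm

\noindent\emph{Step 1: the first symbol determines $\Phi$.} We claim that
\begin{equation}
 \hat\Phi(z_1,\ldots,z_k)=g(z_1)\cdots g(z_k)\,\hat\phi(z_1,\ldots,z_k)\qquad\mbox{on }\Gamma_N^k\, . \label{factor}
\end{equation}
By (\ref{rules}), equation (\ref{EPhi}) has the form
\[
 s_{mn}(z_1,\ldots,z_k)\,\hat\Phi(z_1,\ldots,z_k)=\sum_{j=1}^{k-1}w_j\,\hat\Phi(z_1,\ldots,z_j)\,\hat\Phi(z_{j+1},\ldots,z_k)
\]
with scalar polynomials $w_j$, and $\hat\phi$ satisfies the same relation. So (\ref{factor}) follows by induction, provided that for $k\ge2$ the polynomial $s_{mn}(z_1,\ldots,z_k)$ is nonzero on every component of $\Gamma_N^k$. Setting $z_3=\cdots=z_k=0$, it suffices to check this for $k=2$. Partial fractions give
\[
 h_l(z_1,z_2)=\frac{(\la_1-\mu_1)(\la_1-\mu_2)\la_1^{l-1}-(\la_2-\mu_1)(\la_2-\mu_2)\la_2^{l-1}}{\la_1-\la_2}\qquad(l\ge1)\, ,
\]
and hence
\[
 s_{mn}(z_1,z_2)=\frac{\la_1^{m-1}\la_2^{n-1}-\la_1^{n-1}\la_2^{m-1}}{\la_1-\la_2}\prod_{i,j=1}^2(\la_i-\mu_j)\, .
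\]
No factor vanishes identically on a component of $\Gamma_N^2$.
\vskip.1cm

\noindent\emph{Step 2: the cocycle equation.} Multiply (\ref{factor}) by $\prod_l(\mu_l-\la_{l+1})$. The linear part of $\Phi$ contributes $G(z_1,\ldots,z_k)$. In the symbol of a nonlinear monomial, every term lacks at least one of the denominators. Such a monomial therefore contributes a polynomial which vanishes if $\mu_l=\la_{l+1}$ for all $l$. At points $z_i=(\eta_{i-1},\eta_i)$ we have $p_l(z_1,\ldots,z_k)=\eta_0^l-\eta_k^l$. It follows that
\begin{equation}
 g(\eta_0,\eta_1)\,g(\eta_1,\eta_2)\cdots g(\eta_{k-1},\eta_k)=g(\eta_0,\eta_k)
 \qquad\mbox{if all }(\eta_{i-1},\eta_i)\in\Gamma_N\, . \label{cocycle}
\end{equation}
At the origin this gives $e^2=e$. The sequences $(\la,\mu,\la)$ and $(\la,\mu,\la,\mu)$ give $g(\la,\mu)g(\mu,\la)=e$ and $eg=ge=g$ on $\Gamma_N$. So $g$ takes values there in the algebra $eBe$, with unit $e$. For finite $N$ it also follows that (\ref{cocycle}) holds whenever $\eta_0^N=\cdots=\eta_k^N$, even if neighbouring $\eta_i$ coincide.
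\vskip.1cm

\noindent\emph{Step 3: solving it.} We use the averaging argument of Hilbert's theorem 90. Put
\[
 b(\la)=g(\la,0)\quad(N=\infty)\, ,\qquad b(\la)=\frac1N\sum_{\omega^N=1}g(\la,\omega\la)\quad(N<\infty)\, .
\]
Then $b(0)=e$, so $b$ is invertible in $eBe[[\la]]$. By (\ref{cocycle}), $g(\la,\mu)b(\mu)=b(\la)$. Thus
\begin{equation}
 g(\la,\mu)=b(\la)\,b(\mu)^{-1}\qquad\mbox{on }\Gamma_N\, . \label{gb}
\end{equation}
For finite $N$ we multiply $b$ from the right by the inverse of $\frac1N\sum_\omega b(\omega\la)$. This is a series in $\la^N$, so (\ref{gb}) is unchanged. We then have $b=e+\sum_{l\geq1}b_l\la^l$, with $b_l=0$ whenever $N$ divides $l$.
\vskip.1cm

\noindent\emph{Step 4: identification.} Put $b_\emptyset=e$, $b_\alpha=b_{\alpha_1}\cdots b_{\alpha_k}$ and
\begin{equation}
 \Psi=\sum_\alpha\br{M_\alpha}\otimes b_\alpha\, . \label{Psi}
\end{equation}
Only $N$-regular $\alpha$ contribute. Since $b_\alpha b_\beta=b_{\alpha\beta}$, we have $K[\Psi]=\sum D_{M_\alpha}K\otimes b_\alpha$. So $\Psi$ solves (\ref{EPhi}) by proposition~\ref{prop:D}. By (\ref{sigma}), its first symbol is
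\[
 e+(b(\la)-b(\mu))\sum_{l\ge0}(e-b(\mu))^l=b(\la)\,b(\mu)^{-1}\, .
\]
By step 1, all symbols of $\Phi$ and $\Psi$ agree, and lemma~\ref{lem:sep} gives $\Phi=\Psi$. Each $K_c$ has bounded weight, so $\rho(c)=\sum b_\alpha(c)M_\alpha$ is a finite sum by lemma~\ref{lem:indep}. The relations $b_\alpha b_\beta=b_{\alpha\beta}$ say that $\rho$ preserves coproducts. Hence $T_c=D_{\rho(c)}$.
\Done

\begin{corollary}\label{cor:basis}
(i) The deformation flows on $\cK_N$ form a commutative algebra, with basis $D_{M_\alpha}$, $\alpha$ $N$-regular.\\
(ii) Every polynomial $K$ in the derivatives of $\phi$ of positive order is the value $T\phi$ of exactly one deformation flow $T$.\\
(iii) The only ordinary autonomous polynomial symmetries are the linear combinations of the $\phi_{t_n}$. A Moyal deformation equation is unique up to adding such a combination.
\end{corollary}
\Proof (i) follows from the theorem, proposition~\ref{prop:D} and lemma~\ref{lem:indep}. Then (ii) follows from lemmas~\ref{lem:bracket} and \ref{lem:indep}. In (iii), the symmetry, or the difference of two deformation equations, corresponds under $\rho$ to a primitive element of $\cQ$. The primitive elements are spanned by the $p_n$.
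\Done

\Example There are $2^{d-1}$ independent flows of degree $d\geq1$ for the pKP hierarchy. For the potential KdV equation they are counted by the compositions of $d$ into odd parts, that is, by the Fibonacci numbers $1,1,2,3,5,\ldots$.

The algebra of flows has a known dual. Take $B$ free on all $b_l$ in (\ref{Psi}), so that $B$ is the algebra of noncommutative symmetric functions \cite{GKLLRT}. By (\ref{factor}), $D_q$ vanishes on $\cK_N$ exactly if $q$ is orthogonal to the subalgebra generated by the coefficients of the series $b(\la)b(\omega\la)^{-1}$, $\omega^N=1$. Up to reversing the order of factors, this subalgebra is the peak algebra of order $N$ of Krob and Thibon \cite{KT05}, where the normalization of $b$ in step~3 also occurs. Thus the deformation flows of the potential KdV equation form Stembridge's algebra of peak functions \cite{Ste97}.
\Done

\Remark The commutativity in \cite{DMH07} is conditional, and no other choice of flows can avoid this. More precisely, for $3<m<n$ no equation $\phi_{\theta_{mn}}=K$, $K\in\cF$, preserves (\ref{pKP}) by virtue of (\ref{pKP}) alone.

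Indeed, (\ref{soliton}) still solves (\ref{pKP}) if the coefficients of $t_m,t_n$ in the exponent of $E_i$ are replaced by free parameters $\kappa_i,\kappa_i'$. Steps 1 and 2, with $k=2$ and $z_1=z_2=0$, would give
\[
 g(\kappa_1,\kappa_1')\,g(\kappa_2,\kappa_2')=g(\kappa_1+\kappa_2,\kappa_1'+\kappa_2')\, ,
\]
so the values of $g$ would commute. Let $1,a,a',a''$ be the basis dual to $1,\pa_{t_m},\pa_{t_n},\pa_{\theta_{mn}}$. Then $g=1+\kappa a+\kappa'a'$ modulo the central element $a''$, whereas $[a,a']=a''\neq0$ by (\ref{Moyal}).
\Done

\section{The case of the single KP equation}
\label{sec:local}
From now on $N=\infty$. The expression $\br{M_\alpha}$ in general involves variables $t_n$ with $n$ larger than every part of $\alpha$. A change of basis removes them. In the free algebra on $a_1,a_2,\ldots$, define $b(\la)$ and then $P_\alpha\in\cQ$ by
\begin{equation}
\begin{gathered}
 b'(\la)=a(\la)\,b(\la)\, ,\qquad b(0)=1\, ,\qquad a(\la)=\sum_{n\ge1}na_n\la^{n-1}\, ,\\
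 \sum_\alpha M_\alpha\otimes b_\alpha=\sum_\alpha P_\alpha\otimes a_\alpha\, ,
\end{gathered}\label{P}
\end{equation}
where $a_\alpha=a_{\alpha_1}\cdots a_{\alpha_k}$. Since $b_n=a_n+\mbox{products}$, the $P_\alpha$ form a basis with $P_{(n)}=p_n$. They have the same coproduct rule as the $M_\alpha$. If the $a_n$ are declared primitive, then $b(\la)$ is group-like, and so is $\sum M_\alpha\otimes b_\alpha=b(\xi_1)b(\xi_2)\cdots$. Hence $P_\alpha P_\beta$ is the sum of $P_\gamma$ over all shuffles $\gamma$ of $\alpha$ and $\beta$.\footnote{Up to normalization and reversal, the $P_\alpha$ are the quasi-symmetric power sums of type 1 \cite{GKLLRT,BDHMN}.}

Let $\cF^{(r)}\subset\cF$ be the subalgebra which involves only derivatives with respect to $t_1,\ldots,t_r$, and let $\cK^{(r)}$ be its image in $\cK_\infty$.

\begin{theorem}\label{thm:local}
(i) A compatible deformation system has all $K_c$ in $\cK^{(r)}$ if and only if $\rho(C)$ lies in the span of the $P_\alpha$ with all parts at most $r$.\\
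(ii) $\cK^{(3)}$ is the quotient of $\cF^{(3)}$ by the single equation (\ref{pKP}) and its derivatives.\\
Consequently, the deformation flows of (\ref{pKP}), as an equation in $x,y,t$, form the shuffle algebra with basis $D_{P_\alpha}$, $\alpha_i\in\{1,2,3\}$.
\end{theorem}
\Proof (i) By the proof of theorem~\ref{thm:main}, $\Phi=\sum\br{P_\alpha}\otimes a_\alpha$, where $a(\la)=b'(\la)b(\la)^{-1}$. By (\ref{gb}), $a(\la)$ is the value of $\pa_\la g$ at $\mu=\la$. If $\Phi$ has coefficients in $\cK^{(r)}$, we can choose $G$ as a series in $p_1,\ldots,p_r$. Then this value is a polynomial of degree less than $r$, so $a_n=0$ for $n>r$.

For the converse, take $B$ free on $a_1,\ldots,a_r$ and $\Phi=\sum\br{P_\alpha}\otimes a_\alpha$. Put $\zeta=\la-\mu$, and let $A_r$ be the span of the monomials $\zeta^i\mu^j$ with $j\le(r-1)i$. This is the algebra generated by $\zeta,\zeta\mu,\ldots,\zeta\mu^{r-1}$. Since $\sigma(p_n)-n\zeta\mu^{n-1}\in A_{n-1}$ for $n\geq2$, we have $A_r=\sigma(\C[p_1,\ldots,p_r])$.

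We have $\pa_\la g=a(\la)g$ and $g(\mu,\mu)=1$. So for $\alpha$ of length $l$, the coefficient of $a_\alpha$ in $g$ is an $l$-fold iterated integral from $\mu$ to $\la$. It is divisible by $\zeta^l$ and has degree $|\alpha|\le rl$. Hence it belongs to $A_r$.

Define a degree $\deg_i$ on rational functions of the $\zeta_j,\mu_j$, $1\leq j\leq k$, by giving $\mu_i$ degree $1$, $\zeta_i$ degree $1-r$, and all other variables degree $0$. The functions with $\deg_i\le0$ for all $i$ form a ring $\mathcal{O}_k$, and the polynomials in this ring are exactly the elements of $A_r^{\otimes k}$. It contains every $(\mu_j-\la_{j+1})^{-1}=(\mu_j-\mu_{j+1}-\zeta_{j+1})^{-1}$. By (\ref{rules}) it thus contains the $k$th symbols of all elements of $\cF^{(r)}$. By (\ref{factor}) it also contains those of the coefficients of $\Phi$.

Now let $K\neq0$ be any homogeneous element of $\cF$ whose symbols lie in these rings, and let $k$ be the least number of factors in $K$. The $k$th symbol is a polynomial, so it lies in $A_r^{\otimes k}$. We can cancel it by subtracting a homogeneous element of $\cF^{(r)}$ with $k$ factors. As in lemma~\ref{lem:sep}, we can then increase $k$ by subtracting an element of $\cI_\infty$. The symbols stay in the rings, and the process terminates. Hence $K\in\cF^{(r)}+\cI_\infty$, which proves (i).

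(ii) Modulo $12s_{12}=4p_1p_3-3p_2^2-p_1^4$, the algebra $\C[p_1,p_2,p_3]$ is spanned by the $p_1^ip_2^lp_3^j$ with $l\in\{0,1\}$. Their images under $\sigma$ have the distinct leading monomials $\zeta^{i+l+j}\mu^{l+2j}$ with respect to $\mu$. So $s_{12}$ generates the kernel of $\sigma$ on this algebra. The last paragraph of the proof of lemma~\ref{lem:sep} can therefore be carried out in $\cF^{(3)}$, using only $\cE_{12}$.

By (ii), a deformation system of (\ref{pKP}) is a system in $\cK_\infty$ with values in $\cK^{(3)}$, compatible with $\cE_{12}$. The last assertion now follows from theorem~\ref{thm:main} and (i).
\Done

\Example From (\ref{P}) we get $P_{(m,n)}=M_{(m,n)}+\frac{m}{m+n}p_{m+n}$. The Moyal flow $\phi_{\theta_{mn}}=\frac12\br{P_{(m,n)}-P_{(n,m)}}$ thus differs from that of \cite{DMH07} by a multiple of $\phi_{t_{m+n}}$. Using (\ref{circ}) one finds
\begin{align*}
 \tfrac12(P_{(1,2)}-P_{(2,1)})&=-\tfrac16p_1^3+p_1\circ p_1\, ,\\
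 \tfrac12(P_{(1,3)}-P_{(3,1)})&=-\tfrac14p_1^2p_2+\tfrac34(p_1\circ p_2+p_2\circ p_1)+\tfrac14(p_1\circ p_1^2-p_1^2\circ p_1)\, .
\end{align*}
The first line gives $\phi_{\theta_{12}}=-\frac16\phi_{xxx}-\phi_x\ast\phi_x$, and the second gives (\ref{theta13}). For $\phi_y=0$ the latter yields (\ref{KdVflow}), with $u=-2\phi_x$ and after rescaling $t$ and $\theta_{13}$ by $-1/4$.
\Done

\section{Beyond the known star products}
\label{sec:star}
Consider variables $t_i$, indexed by a set which contains $\N=\{1,2,\ldots\}$, each with a positive integer \emph{level}. Let $\cH$ be the polynomial algebra in the $\pa_i=\pa/\pa t_i$, where the level of a monomial is the sum of the levels of its factors. Suppose that $\cH$ has a coassociative and multiplicative coproduct with
\begin{equation}
 \Delta(\pa_i)=\pa_i\otimes1+1\otimes\pa_i+\sum h'\otimes h''\, . \label{nilp}
\end{equation}
Here the sum is finite, and $h',h''$ are multiples of nonconstant monomials whose levels add up to at most that of $t_i$. The sum is required to be absent for $i\in\N$.

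A formal series $g$ with coefficients in an associative algebra $\cR$ is the same as a linear map $\cH\to\cR$, $h\mapsto(hg)(0)$. Convolution of such maps defines an associative product with $h(g\ast g')=\sum h_{(1)}g\ast h_{(2)}g'$. We call it a \emph{nilpotent star product}. Examples are (\ref{Moyal}), (\ref{iterated}), and the products defined by the Baker-Campbell-Hausdorff formula of a nilpotent Lie algebra (cf.\ \cite{Gutt83}).

An \emph{extension} of the pKP hierarchy for $\ast$ is an action $h\mapsto T_h$ of the unital algebra $\cH$ on $\cK_\infty$ with this Leibniz rule, such that $\pa_n$ acts as $\pa_{t_n}$ for $n\in\N$. Its equations are $\cE_{mn}=0$ and $\phi_{t_i}=T_{\pa_i}\phi$, with all products taken to be $\ast$.

\begin{theorem}\label{thm:star}
Let $\ast$ be any nilpotent star product.\\
(i) Extensions exist. They correspond bijectively to the families of linear forms
\[
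 a_n=t_n+\sum_{i\notin\N}\kappa_{ni}\,t_i\qquad(n\in\N)\, ,
\]
where for each $i$ only finitely many $\kappa_{ni}\in\C$ are nonzero. With $a_\alpha=a_{\alpha_1}\ast\cdots\ast a_{\alpha_k}$, the deformation equations are the finite sums
\begin{equation}
 \phi_{t_i}=\sum_\alpha(\pa_ia_\alpha)(0)\,\br{P_\alpha}\, . \label{general}
\end{equation}
(ii) Fix an extension and an algebra $\cR$. Restriction to $t_i=0$, $i\notin\N$, is a bijection from its formal solutions to those of the undeformed pKP hierarchy. The solution with restriction $\phi^0$ is
\begin{equation}
 \phi=\sum_\alpha\br{P_\alpha}[\phi^0](0)\;a_{\alpha_1}\ast\cdots\ast a_{\alpha_k}\, . \label{Taylor}
\end{equation}
\end{theorem}
\Proof (i) By theorem~\ref{thm:main} and proposition~\ref{prop:D}, extensions correspond to unital algebra homomorphisms $\rho:\cH\to\cQ$ which preserve coproducts and satisfy $\rho(\pa_n)=p_n$. Write $\rho(h)=\sum a_\alpha(h)P_\alpha$, so that each $a_\alpha$ is a scalar formal series. Preservation of coproducts means $a_{\alpha\beta}=a_\alpha\ast a_\beta$.

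By (\ref{nilp}), a product of $k$ series without constant term vanishes on monomials of level less than $k$. So the idempotent $a_\emptyset$, which has constant term $1$, is invertible and equals $1$. By the shuffle rule, the coefficient of $P_{(n)}$ in $\rho(hh')=\rho(h)\rho(h')$ is
\[
 a_n(hh')=a_n(h)\,\varepsilon(h')+\varepsilon(h)\,a_n(h')\, .
\]
Thus $a_n$ is a linear form, and $\rho(\pa_m)=p_m$ gives its stated shape. The condition on $\kappa_{ni}$ holds because $\rho(\pa_i)$ is a finite sum.

Conversely, let such $a_n$ be given. For fixed $h$, the length of $\alpha$ with $a_\alpha(h)\ne0$ is bounded by the level, and its parts are bounded by the condition on $\kappa_{ni}$. So $\rho$ is defined, preserves coproducts, and has $\rho(1)=1$ and $\rho(\pa_n)=p_n$. Since $\Delta$ is multiplicative, the functional $h\otimes h'\mapsto a_\alpha(hh')$ is the convolution product of the functionals $a_{\alpha_l}\otimes1+1\otimes a_{\alpha_l}$. Expanding it gives $\rho(hh')=\rho(h)\rho(h')$, again by the shuffle rule.

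(ii) Let $\chi:\cK_\infty\to\cR$ be a homomorphism, and let $\tau_\chi(K)$ be the series $h\mapsto\chi(T_hK)$. Then $\tau_\chi$ is a homomorphism for $\ast$, and $\tau_\chi T_h=h\,\tau_\chi$. Hence $\tau_\chi(\phi)$ solves the extension.

Conversely, evaluation on a solution is a homomorphism $\tau$ from $\cK_\infty$ to the series. We show $\tau T_{\pa_i}=\pa_i\tau$ by induction on the level. The last sum in (\ref{nilp}) involves only derivatives with respect to variables of lower level. So the $K$ on which both sides agree form a subalgebra. It is stable under the $\pa_{t_n}$ and contains $\phi$, hence it is all of $\cK_\infty$. It follows that $\tau=\tau_\chi$, where $\chi$ is $\tau$ followed by evaluation at the origin.

Solutions thus correspond bijectively to homomorphisms $\chi$. The same applies to the undeformed hierarchy, which is the case without further variables. Restriction turns $\ast$ into the ordinary product and leaves $\chi$ unchanged. Finally, $\tau_\chi(\phi)(h)=\chi\br{\rho(h)}$, which is (\ref{Taylor}).
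\Done

Formula (\ref{Taylor}) is a closed expression for the map of Seiberg-Witten type from undeformed to deformed solutions. The extension of \cite{DMH07} is the case $\rho(\pa_{t_\alpha})=M_\alpha$ for the product (\ref{iterated}). That work obtains solutions from the linear system (\ref{linear}), and leaves open whether all of them are reached. For the undeformed hierarchy, statements of this kind belong to Sato theory \cite{Tak89,Mul88}.

\begin{corollary}
Let $\cR$ be unital. Every formal solution of the extended hierarchy $\cE_{mn}=0$, $\phi_{t_\alpha}=\br{M_\alpha}$ is the $(0,0)$ entry of $W=Y\ast X^{\ast-1}$ for a solution of (\ref{linear}). The matrices are indexed by $i,j\ge0$, and one can always take $L_{ij}=\delta_{i+1,j}$, $R=L^T$, $Q_{ij}=\delta_{i0}\delta_{j0}$.
\end{corollary}
\Proof Take initial values $X(0)=I$ and $Y(0)=(w_{ij})$. Let $\mathbf{p}_n$ be the elementary Schur polynomials in $t_1,t_2,\ldots$, with $\mathbf{p}_n=0$ for $n<0$. Then
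\[
 X_{ij}=\mathbf{p}_{i-j}+\sum_{l\ge0}\mathbf{p}_{i+l+1}w_{lj}\, ,\qquad Y_{ij}=\sum_{l\ge0}\mathbf{p}_l\,w_{i+l,j}\, .
\]
The product $\ast$ respects the grading $\deg t_\alpha=|\alpha|$. In each column of $X$, only finitely many entries contribute to a given degree. Matrices with this property form an algebra, which acts on all matrices from the right. Since $X-I$ has no constant term, $X$ is invertible in this algebra. It also contains $R^n$ and $Q_nW$, so all products in the derivation of (\ref{ext}) from (\ref{linear}) are defined and associative.

Thus $W$ solves the extended hierarchy for the product $(A\circ A')_{ij}=A_{i0}\ast A'_{0j}$. Taking the $(0,0)$ entry is a homomorphism, so $W_{00}$ solves it for $\ast$. By the proof of theorem~\ref{thm:star}, a solution is determined by the values at the origin of $\phi$ and the $\br{v_{ij}}$, since these generate $\cK_\infty$. Now $\br{v_{ij}}[W]=L_f^iR_f^jW_x$, where
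\begin{gather*}
 (W_x)_{kl}=W_{k+1,l}-W_{k,l+1}-W_{k0}\ast W_{0l}\, ,\\
 (L_fA)_{kl}=A_{k+1,l}-W_{k0}\ast A_{0l}\, ,\qquad(R_fA)_{kl}=-A_{k,l+1}-A_{k0}\ast W_{0l}\, .
\end{gather*}
So the value of $\br{v_{ij}}[W_{00}]$ at the origin is $(-1)^j(w_{i+1,j}-w_{i,j+1})$ plus a polynomial in the $w_{kl}$ with $k+l\le i+j$. Put $w_{00}=\phi(0)$ and $w_{0l}=0$ for $l>0$. Any prescribed values can then be attained by solving for $w_{i+1,j}$, recursively in $i+j$ and then in $i$.
\Done

\section{Conclusions}
\label{sec:concl}
The commutativity of the deformation flows of the pKP hierarchy does not depend on a special choice of product or of evolution equations. It follows from compatibility with any one equation of the hierarchy, which forces every flow to be given by a quasi-symmetric function. In particular, the extended hierarchy of \cite{DMH07} admits no further autonomous polynomial flows, and the extensions for all other nilpotent star products are obtained from it by the homomorphisms $\rho$.
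\vskip.1cm

Two questions remain outside this work. We did not classify flows which depend explicitly on the $t_n$. For them commutativity fails, as the scaling symmetry shows. Also, the solutions in section~\ref{sec:star} are formal series, and we make no claim about the convergence of (\ref{Taylor}).

\end{document}
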